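\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\newtheorem*{theoremA}{Theorem A}

\begin{document}

\begin{frontmatter}

\title{A short proof of the matrix Fej\'er-Riesz theorem with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zalar proved that a matrix polynomial which is positive semidefinite on a compact semialgebraic set $K\subset\RR$ belongs to the matrix quadratic module of every saturated description of $K$. We derive this from the matrix Fej\'er-Riesz theorem on the line by a partition of unity and the Weierstrass approximation theorem. The proof needs no induction on the size of the matrices and no denominators. It also proves the scalar case, which earlier proofs take as an input. The characterization with denominators on unbounded sets follows as a corollary.
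\end{abstract}

\begin{keyword}
positive polynomials\sep matrix polynomials\sep quadratic modules\sep Fej\'er-Riesz theorem
\MSC 14P10\sep 13J30\sep 47A56
\end{keyword}

\end{frontmatter}

\section{Introduction}

\subsection{Motivation}

Positivity of a matrix polynomial on the whole real line is explained by the classical matrix Fej\'er-Riesz theorem (see \cite{HS} or \cite[Section 7]{SS} for proofs).

\begin{theorem}\label{FR}
If $F\in M_n(\CC[x])$ has degree at most $2N$ and is positive semidefinite at every real point, then $F=G^\ast G$ for some $G\in M_n(\CC[x])$ of degree at most $N$.
\end{theorem}

Zalar \cite{Z} found the counterpart of this theorem for a finite union of compact intervals and points. His proof builds on the theory of sums of squares on real curves. We address the following question of method.

\begin{problem*}
Deduce the theorem with gaps from Theorem \ref{FR} by elementary means.
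\end{problem*}

\subsection{Notation and known results}

The involution $\ast$ on $M_n(\CC[x])$ replaces each coefficient by its conjugate transpose. Let $\HH_n(\CC[x])$ consist of all $F$ with $F^\ast=F$, and $\Sigma_n$ of all finite sums of \textsl{hermitian squares} $G^\ast G$. We write $\succeq 0$ for positive semidefiniteness and $\|\cdot\|$ for the operator norm of a matrix. Smooth means $C^\infty$.

For $S=\{g_1,\ldots,g_s\}\subset\RR[x]$ put $g_0:=1$ and
$$K_S:=\{x\in\RR\colon g_j(x)\geq 0\text{ for all }j\},\qquad
M^n_S:=\Big\{\sum_{j=0}^s\sigma_jg_j\colon\sigma_j\in\Sigma_n\Big\}.$$
The \textsl{$n$-th matrix quadratic module} $M_S^n$ is closed under addition and under the maps $F\mapsto G^\ast FG$, and it contains $M_S^1\cdot\Sigma_n$. Its elements are positive semidefinite on $K_S$. It is \textsl{saturated} if it contains every $F\in\HH_n(\CC[x])$ with $F\succeq0$ on $K_S$.

If $K=K_S$ is compact, it has finitely many connected components $[a,b]$, where $a=b$ is allowed. Following \cite{Z}, we call $S$ a \textsl{saturated description} of $K$ if, for each component $[a,b]$,
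\begin{enumerate}
\item[(a)] some $g\in S$ satisfies $g(a)=0$ and $g'(a)>0$;
\item[(b)] some $h\in S$ satisfies $h(b)=0$ and $h'(b)<0$.
\end{enumerate}

The following is known about saturation on compact sets.
\begin{enumerate}
\item For a single interval, the matrix certificate is a consequence of Theorem \ref{FR}; see \cite[Theorem 2.5]{DS} and \cite[Section 7]{SS}.
\item $M_S^1$ is saturated iff $S$ is a saturated description. This is due to Scheiderer \cite[Theorem 5.17]{S03}, \cite[Corollary 4.4]{S05}; see also \cite[Section 3]{KMS}.
\item Zalar \cite[Theorem C]{Z} extended this to every $n$. Starting from the scalar case, he uses Schur complements and induction on $n$ to find, for each $z\in\CC$, a polynomial $h$ with $h(z)\neq0$ and $h^2F\in M_S^n$. He then removes these multipliers by \cite[Proposition 2.7]{S06}.
\item Sun and Zalar \cite{SZ} obtained sharp degree bounds for an interval and a point. Jindal and Zalar \cite{JZ} recently proved a version for all compact semialgebraic $K\subset\RR$, with operator coefficients and degree bounds. They too start from the scalar case. They reduce to quadratic polynomials, pass to one interval by a matrix pencil, cancel a multiplier, and treat isolated points by Douglas' lemma.
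\end{enumerate}

\subsection{New results}

Our contribution is a new proof of the main theorem of \cite{Z}, which appears there as Theorem C and as Theorem 2.1.

\begin{theoremA}[Zalar]
For a compact set $K=K_S$, all the modules $M_S^n$, $n\in\NN$, are saturated exactly when $S$ is a saturated description of $K$ (see Theorem \ref{main}).
\end{theoremA}

The idea is to leave room for an error. If $F\succeq0$ on $K$ and $\det F\not\equiv0$, then also $F-dI_n\succeq0$ on $K$, where $d$ is a small positive multiple of $(\det F)^2$. The one-interval case gives a certificate for $F-dI_n$ on each component of $K$. We glue these certificates with smooth scalar weights and then replace the weights by polynomials. The term $dI_n$ absorbs the error.

Theorem \ref{FR} is the only result on positive polynomials that we assume. The other tools are the Smith normal form, Hermite interpolation and the Weierstrass theorem. Thus none of the three ingredients of the proof in \cite{Z} (the scalar case, the induction, the removal of multipliers) is needed. Unlike \cite{JZ}, the argument gives no degree bounds and does not cover operator coefficients.

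The scheme of subtracting a polynomial lower bound, patching local representations and approximating is borrowed from Marshall's work on polynomials nonnegative on a strip \cite{M10}. Scheiderer and Wenzel \cite{SW} also use it on the cylinder. What we add is that, for matrix polynomials, the determinant supplies the lower bound and the one-interval case supplies the local representations, so that only scalar functions have to be approximated.

In Section \ref{unbounded} we deduce the characterization with denominators on unbounded sets from \cite[Theorem E]{Z}. The counterexamples in \cite[Theorem D]{Z} are independent of Theorem A, and we do not revisit them.

\section{Certificates on the components of a compact set $K$ glue to a certificate on $K$}

We prove Theorem A together with its scalar case.

\begin{theorem}\label{main}
Let $S\subset\RR[x]$ be a finite set such that $K=K_S$ is compact. The following are equivalent:
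\begin{enumerate}
\item $S$ is a saturated description of $K$.
\item $M_S^n$ is saturated for every $n\in\NN$.
\item $M_S^1$ is saturated.
\end{enumerate}
\end{theorem}

The proof has two ingredients:
\begin{enumerate}
\item The case of one interval, used for the components of $K$ (Lemma \ref{interval}) and for a large interval containing $K$ (Lemma \ref{large}).
\item Gluing with a prescribed error (Proposition \ref{gluing}).
\end{enumerate}

\subsection{One interval}

Both lemmas of this subsection are standard (see \cite{DS,SS} for the first and \cite[Chapter 7]{M08} for the scalar fact behind the second). We prove them for completeness. Note that every $H\in\HH_n(\CC[x])$ is a difference of two hermitian squares:
\begin{equation}\label{difference}
H=\tfrac14(H+I_n)^2-\tfrac14(H-I_n)^2.
\end{equation}

\begin{lemma}\label{interval}
Let $a\leq b$ and let $P\in\HH_n(\CC[x])$ satisfy $P\succeq0$ on $[a,b]$. Then
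$$P=\sigma_0+(x-a)\sigma_1+(b-x)\sigma_2\quad\text{for some }\sigma_0,\sigma_1,\sigma_2\in\Sigma_n.$$
\end{lemma}

\begin{proof}
If $a=b$, write $P=P(a)+(x-a)H$ and use (\ref{difference}). Otherwise we may assume $[a,b]=[0,1]$. Choose $k$ with $\deg P\leq 2k+1$. By Theorem \ref{FR},
$$(1+t^2)^{2k+1}P\Big(\frac{t^2}{1+t^2}\Big)=G(t)^\ast G(t),\qquad G(t)=A(t^2)+tB(t^2),$$
where $A$ and $B$ have degree at most $k$. The left-hand side is even in $t$, so it equals $A(t^2)^\ast A(t^2)+t^2B(t^2)^\ast B(t^2)$. Substituting $t^2=\frac{x}{1-x}$ gives $P=(1-x)\tilde A^\ast\tilde A+x\tilde B^\ast\tilde B$ with the matrix polynomials $\tilde A:=(1-x)^kA(\frac{x}{1-x})$ and $\tilde B:=(1-x)^kB(\frac{x}{1-x})$.
\end{proof}

\begin{lemma}\label{large}
If $K_S$ is compact, there is $R>0$ such that $M_S^n$ contains every $P\in\HH_n(\CC[x])$ with $P\succeq0$ on $[-R,R]$.
\end{lemma}

\begin{proof}
It suffices to find $q\in M_S^1$ of positive even degree with a negative leading coefficient. Indeed, for large $R$ the polynomials $R\pm x-q$ are then nonnegative on $\RR$, so $R\pm x\in M_S^1$ and Lemma \ref{interval} applies.

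Since $K_S$ is bounded, some $g\in S$ is negative near $+\infty$ and some $h\in S$ is negative near $-\infty$. If one of them has even degree, multiply it by $x^2$ to get $q$. Otherwise, after multiplying them by positive constants and even powers of $x$, we have $g=-x^m+\alpha x^{m-1}+\cdots$ and $h=x^m+\beta x^{m-1}+\cdots$ with $m$ odd. Take
$$q:=x^2g+(x-c)^2h=(\alpha+\beta-2c)x^{m+1}+\cdots$$
with $2c>\alpha+\beta$.
\end{proof}

\subsection{Gluing with a prescribed error}

A \textsl{smooth certificate} for $P\in\HH_n(\CC[x])$ on an open set $U\subseteq\RR$ is an identity
\begin{equation}\label{smooth}
P=\sum_{i=1}^N\varphi_i^2Q_i\quad\text{on }U,
\end{equation}
where $Q_i\in M_S^n$ and the functions $\varphi_i\colon U\to\RR$ are smooth.

\begin{proposition}\label{gluing}
Suppose $P$ has a smooth certificate near each point of a compact interval $J$. Let $d\in\RR[x]$ be nonzero and nonnegative on $J$. Then there is $Q\in M_S^n$ such that $\|P(x)-Q(x)\|\leq d(x)$ for all $x\in J$.
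\end{proposition}

\begin{proof}
Choose finitely many smooth functions $\psi_l$ without a common zero in $J$, each compactly supported in an open set on which $P$ has a smooth certificate. After dividing them by $(\sum_l\psi_l^2)^{1/2}$ we have $\sum_l\psi_l^2=1$ near $J$. Multiplying the $l$-th certificate by $\psi_l^2$ and adding, we get one certificate (\ref{smooth}) on a neighborhood of $J$.

By Hermite interpolation there is $r_i\in\RR[x]$ such that $\varphi_i-r_i$ vanishes at each zero of $d$ in $J$ to at least the order of that zero. By Taylor's formula, $(\varphi_i-r_i)/d$ extends to a continuous function on $J$. Given $\varepsilon>0$, the Weierstrass theorem provides $u_i\in\RR[x]$ within $\varepsilon$ of this function on $J$. The polynomial $p_i:=r_i+du_i$ then satisfies
$$|\varphi_i-p_i|\leq\varepsilon d\quad\text{on }J.$$
Put $Q:=\sum_ip_i^2Q_i\in M_S^n$. At every point of $J$,
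$$\|P-Q\|\leq\sum_i|\varphi_i^2-p_i^2|\,\|Q_i\|\leq\varepsilon d\sum_i\big(2|\varphi_i|+\varepsilon d\big)\|Q_i\|.$$
The last sum is bounded on $J$ uniformly in $\varepsilon\leq1$, so a small $\varepsilon$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Let $0\neq F\in\HH_n(\CC[x])$ satisfy $F\succeq0$ on $K$. We may assume $\det F\not\equiv0$. Indeed, if $F$ has rank $r$ over $\CC(x)$, the Smith normal form gives $V\in GL_n(\CC[x])$ such that the last $n-r$ columns of $FV$ vanish. Being hermitian, $V^\ast FV$ then equals $F_0\oplus0$, where $F_0$ has size $r$, $\det F_0\not\equiv0$ and $F_0\succeq0$ on $K$. If $F_0\in M_S^r$, then $F\in M_S^n$.

\medskip
\noindent\textbf{Step 1:} \textsl{Leaving room.}
Choose $c>0$ with $c\|F\|^{2n-1}\leq1$ on $K$, and put
$$d:=c(\det F)^2\in\RR[x],\qquad P:=F-dI_n.$$
If $0\leq\lambda_1\leq\ldots\leq\lambda_n$ are the eigenvalues of $F$ at a point of $K$, then $d\leq c\lambda_1\lambda_n^{2n-1}\leq\lambda_1$ there. Hence $P\succeq0$ on $K$.

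\medskip
\noindent\textbf{Step 2:} \textsl{$P$ has a smooth certificate near every $z\in\RR$.}
If $z\notin K$, take $g\in S$ with $g(z)<0$. By (\ref{difference}), $P=\sigma_0-\sigma_1$ with $\sigma_0,\sigma_1\in\Sigma_n$. Near $z$ this reads $P=\sigma_0+\varphi^2g\sigma_1$, where $\varphi:=(-g)^{-1/2}$.

If $z$ lies in a component $[a,b]$ of $K$, write $P=\sigma_0+(x-a)\sigma_1+(b-x)\sigma_2$ by Lemma \ref{interval}. Let $g:=1$ if $z>a$, and let $g$ be given by condition (a) if $z=a$. In both cases the rational function $(x-a)/g$ is regular and positive at $z$, so $x-a=\varphi^2g$ near $z$ with $\varphi$ smooth. In the same way (b) gives $b-x=\psi^2h$ near $z$ with $h\in S\cup\{1\}$ and $\psi$ smooth. Thus $P=\sigma_0+\varphi^2g\sigma_1+\psi^2h\sigma_2$ near $z$.

\medskip
\noindent\textbf{Step 3:} \textsl{Absorbing the error.}
Take $R$ from Lemma \ref{large}. By Proposition \ref{gluing} there is $Q\in M_S^n$ with $\|P-Q\|\leq d$ on $[-R,R]$. Therefore
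$$F-Q=dI_n+(P-Q)\succeq0\quad\text{on }[-R,R].$$
By Lemma \ref{large}, $F-Q\in M_S^n$, and so $F\in M_S^n$.

\medskip
The implication $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Let $[a,b]$ be a component of $K$. For small $\delta>0$ the polynomial $f:=(x-a)(x-a+\delta)$ is nonnegative on $K$, so $f=\sum_{j=0}^s\sigma_jg_j$ with $\sigma_j\in\Sigma_1$. All summands are nonnegative at $a$, hence all vanish there. Since $f'(a)>0$, some summand $\sigma_jg_j$ has a positive derivative at $a$. Real zeros of $\sigma_j$ are multiple, so $\sigma_j(a)>0$. It follows that $g_j(a)=0$ and $g_j'(a)>0$, which is (a). Condition (b) is symmetric.
\end{proof}

\section{Certificates with denominators on unbounded sets $K$}\label{unbounded}

The \textsl{natural description} \cite{KM} of a nonempty closed semialgebraic set $K\subseteq\RR$ has one element for each component of $\RR\setminus K$: the polynomial $(x-a)(x-b)$ for a bounded component $(a,b)$, the polynomial $x-a$ for $(-\infty,a)$, and $a-x$ for $(a,\infty)$. We recover the following statement from \cite[Theorem E and Section 4]{Z} without passing to the circle.

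\begin{corollary}
Let $K\subseteq\RR$ be closed, semialgebraic and unbounded, let $S$ be its natural description, and let $w\in\CC\setminus K$. Then $F\in\HH_n(\CC[x])$ is positive semidefinite on $K$ iff
$$\big((x-w)(x-\overline w)\big)^kF\in M_S^n\quad\text{for some integer }k\geq0.$$
\end{corollary}

\begin{proof}
The condition is sufficient because the multiplier is positive on $K$. Conversely, let $F\succeq0$ on $K$. By Theorem \ref{FR} we may assume $K\neq\RR$.

\medskip
\noindent\textbf{Case 1:} \textsl{$w$ is real.}
Let $\hat S$ consist of the polynomials $\hat g(y):=y^2g(w+\frac1y)$, $g\in S$. Each of them has the form
$$(1+(w-a)y)(1+(w-b)y)\ \text{ with }a\neq b,\qquad\text{or}\qquad\pm y(1+(w-a)y).$$
So $\hat g(0)\geq0$ and all zeros of $\hat g$ are simple. The set $K_{\hat S}=\{\frac1{x-w}\colon x\in K\}\cup\{0\}$ is compact. Just outside each endpoint of a component of $K_{\hat S}$ some $\hat g$ is negative, and this $\hat g$ has a simple zero at the endpoint. Hence $\hat S$ is a saturated description.

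For $2m\geq\deg F$, the matrix polynomial $y^{2m}F(w+\frac1y)$ is positive semidefinite on $K_{\hat S}$; at $y=0$ this follows by continuity, since $K$ is unbounded. By Theorem \ref{main} it belongs to $M^n_{\hat S}$. Substituting $y=\frac1{x-w}$ and multiplying by a large even power of $x-w$, we obtain $(x-w)^{2k}F\in M_S^n$ for some $k$.

\medskip
\noindent\textbf{Case 2:} \textsl{$w$ is not real.}
Write $(x-w)^m=A+iB$ with $A,B\in\RR[x]$, and fix a nonempty open interval disjoint from $K$. The argument of $x-w$ is not constant on this interval, so for large $m$ the argument of $(x-w)^m$ varies there by more than $\pi$. Then both $A$ and $B$ have a zero in $\RR\setminus K$. By Case 1, $A^{2k}F$ and $B^{2k}F$ belong to $M_S^n$ for some $k$. Each term in the binomial expansion of $(A^2+B^2)^{2k}$ is a square times $A^{2k}$ or $B^{2k}$. Therefore
$$\big((x-w)(x-\overline w)\big)^{2km}F=(A^2+B^2)^{2k}F\in M_S^n,$$
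as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} H. Dette, W.J. Studden, Matrix measures, moment spaces and Favard's theorem for the interval $[0,1]$ and $[0,\infty)$, Linear Algebra Appl. 345 (2002) 169--193.

\bibitem{HS} C. Hanselka, R. Sinn, Positive semidefinite univariate matrix polynomials, Math. Z. 292 (2019) 83--101; arXiv:1707.08261.

\bibitem{JZ} A. Jindal, A. Zalar, Operator Fej\'er-Riesz theorems with gaps and degree bounds, arXiv:2611.02967 (2026).

\bibitem{KM} S. Kuhlmann, M. Marshall, Positivity, sums of squares and the multi-dimensional moment problem, Trans. Amer. Math. Soc. 354 (2002) 4285--4301.

\bibitem{KMS} S. Kuhlmann, M. Marshall, N. Schwartz, Positivity, sums of squares and the multi-dimensional moment problem II, Adv. Geom. 5 (2005) 583--606.

\bibitem{M08} M. Marshall, Positive Polynomials and Sums of Squares, Math. Surveys Monogr. 146, Amer. Math. Soc., Providence, 2008.

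\bibitem{M10} M. Marshall, Polynomials non-negative on a strip, Proc. Amer. Math. Soc. 138 (2010) 1559--1567.

\bibitem{SS} Y. Savchuk, K. Schm\"udgen, Positivstellens\"atze for algebras of matrices, Linear Algebra Appl. 436 (2012) 758--788; arXiv:1004.1529.

\bibitem{S03} C. Scheiderer, Sums of squares on real algebraic curves, Math. Z. 245 (2003) 725--760.

\bibitem{S05} C. Scheiderer, Distinguished representations of non-negative polynomials, J. Algebra 289 (2005) 558--573.

\bibitem{S06} C. Scheiderer, Sums of squares on real algebraic surfaces, Manuscripta Math. 119 (2006) 395--410.

\bibitem{SW} C. Scheiderer, S. Wenzel, Polynomials nonnegative on the cylinder, arXiv:1607.08705 (2016).

\bibitem{SZ} S. Sun, A. Zalar, Matrix Fej\'er-Riesz type theorem for a union of an interval and a point, arXiv:2507.01357 (2025).

\bibitem{Z} A. Zalar, Matrix Fej\'er-Riesz theorem with gaps, J. Pure Appl. Algebra 220 (2016) 2533--2548; arXiv:1503.06034.

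\end{thebibliography}

\end{document}
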